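\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{{\rm e}}
\newcommand{\s}{\mathcal S}
\newcommand{\ind}{{\bf 1}}
\newcommand{\bN}{{\bf N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof:}\hskip10pt}
\newcommand{\proofof}[1]{\smallskip\noindent{\bf Proof of #1:}\hskip10pt}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\hskip6pt}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\centerline{\LARGE\bf The largest fragments}
\vskip 2mm
\centerline{\LARGE\bf of self-similar fragmentations}
\vskip 8mm
\centerline{\bf Claude. Autonomous unpublished manuscript}
\vskip 10mm

\noindent{\bf Summary. }{\small In a self-similar fragmentation with index
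$\alpha$, a piece with mass $m$ breaks at a rate proportional to $m^\alpha$.
For $\alpha=0$, the largest fragments are understood through branching random
walks. We describe them for $\alpha\neq0$, for finite or infinite dislocation
measures and without assuming regular variation.

For $\alpha>0$, a single moment assumption implies that the number of
abnormally large fragments obeys a law of large numbers when its mean diverges,
and is asymptotically Poisson otherwise. Under a Cram\'er condition, the largest
fragments converge to a Poisson process, and the largest one to the Gumbel law,
with an explicit normalization. This may fail if the dislocation measure is only
non-geometric. For $\alpha<0$, we find an exact equivalent for the tail of the
extinction time, and a Yaglom limit for the whole fragmentation conditioned on
survival.}
\vskip 5mm
\noindent{\bf A.M.S. Classification.} {\tt 60 J 25, 60 G 18, 60 G 70.}

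\section{Introduction}

Self-similar fragmentations were introduced by Bertoin \cite{BeSS} as models for
a mass that falls apart at random. Distinct fragments evolve independently, and a
fragment with mass $m$ behaves like a copy of the whole process, with masses
multiplied by $m$ and time accelerated by $m^\alpha$. A basic question is how
large the largest piece is after a long time.

In the homogeneous case $\alpha=0$, the logarithms of the masses at integer times
form a branching random walk. Bertoin and Rouault \cite{BR} used this to count the
fragments of a given abnormal size. They also showed that, beyond the size of the
largest fragment, the probability of presence is asymptotically proportional to
the mean number of fragments. The window between these two regimes is now
understood as well. It is governed by the derivative martingale, and extreme
fragments come in clusters; see A\"\i d\'ekon \cite{Ai} and Madaule \cite{Mad}
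for branching random walks, and \cite{KLM,Da,Ma} for fragmentations.

For $\alpha\neq0$ there is no such skeleton, and much less is known. When
$\alpha>0$, Bertoin \cite{BeAs} proved that the largest mass $X_1(t)$ is
$t^{-1/\alpha+o(1)}$. Dyszewski, Johnston, Palau and Prochno \cite{DJPP} obtained
a deterministic almost sure equivalent of $X_1(t)$ when the dislocation measure is
regularly varying. As far as we know, fluctuations have only been identified in
solvable examples. One is uniform binary splitting with $\alpha=1$, which is
L\'evy's problem of the maximal spacing \cite{Le}. Another is splitting into $k$
equal parts, for which Dyszewski, Gantert, Johnston, Prochno and Schmid
\cite{DGJPS} found Poisson and Gumbel limits for the times at which the last
fragments of a given size break. When $\alpha<0$, everything is reduced to dust at
a finite time $\zeta$, which is the height of the genealogical tree \cite{HM}.
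Haas \cite{HaExt} determined $\P(\zeta>t)$ up to constant factors. Exact
equivalents are known in special cases, notably for the Brownian and stable trees
\cite{Ke,DW}.

The main part of this work treats positive indices. If $V(t,x)$ is the mean number
of fragments with mass at least $x$ at time $t$, we show that
$$\P(X_1(t)\geq x)\ \sim\ 1-\e^{-V(t,x)}\qquad\hbox{as $t\to\infty$, uniformly in }0<x<1,$$
together with a Poisson approximation and a law of large numbers that holds all
the way to the edge (Theorem \ref{T1}). So there are neither clusters nor a random
shift. We then compute $V$ and deduce the limit law of the largest fragments
(Theorem \ref{T2}). The last part treats negative indices. There the probability
of presence is $\P(\zeta>t)$; we give its exact asymptotic behaviour, and a limit
theorem for what survives (Theorem \ref{T3}).

We keep two tools from \cite{BR}: the tilting of Lyons, Pemantle and Peres
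\cite{LPP} along a tagged fragment, and discretization. However, we discretize
only the intrinsic clock of the tagged fragment. For $\alpha>0$, the early steps
of this clock take almost no real time, so their order hardly matters.
Conditioning the tagged fragment to be abnormally large thus acts on them as an
exchangeable tilting with small entropy. Such a tilting is too weak to change the
number of the other large fragments, and this forces Poisson statistics. The
argument does not need the asymptotic behaviour of $V$, which in general depends
on arithmetic properties of the dislocation measure.

\section{The tagged fragment and its exponential functional}

We collect here the material which is common to both signs of the index.

\subsection{Notation and assumptions}

Let $\s$ be the set of non-increasing sequences ${\bf s}=(s_1,s_2,\ldots)$ of
nonnegative numbers with sum at most $1$. We fix a non-zero measure $\nu$ on $\s$
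such that
$$\nu(s_1=1)=0,\qquad \nu\Big(\sum_is_i<1\Big)=0,\qquad \int_\s(1-s_1)\,\nu(d{\bf s})<\infty .$$
We write $X(t)=(X_1(t),X_2(t),\ldots)$ for the ranked self-similar fragmentation
with index $\alpha\neq0$, dislocation measure $\nu$ and no erosion, started from a
unit mass \cite{BeSS,BeBook}. Informally, a mass $m$ turns into $m{\bf s}$ at rate
$m^\alpha\nu(d{\bf s})$. As in \cite{BR}, set
$$\underline p=\inf\Big\{p:\int_\s\sum_{i\geq2}s_i^{p+1}\nu(d{\bf s})<\infty\Big\},\qquad
\Phi(q)=\int_\s\Big(1-\sum_{i\geq1}s_i^{q+1}\Big)\nu(d{\bf s}).$$
For positive indices we assume that
\begin{equation}\label{A}
\underline p<0 .
\end{equation}
This holds for instance when dislocations produce a bounded number of pieces and
$\int(1-s_1)^{1-\eps}\nu(d{\bf s})<\infty$ for some $\eps>0$. For negative indices
we only assume that
\begin{equation}\label{B}
\Phi(q)=O(q^{1-\eps})\quad\hbox{as $q\to\infty$, for some }\eps>0 .
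\end{equation}
Condition (\ref{A}) implies (\ref{B}), since
$1-s_1^{q+1}\leq((q+1)(1-s_1))^{1-\eps}\leq(q+1)^{1-\eps}\sum_{i\geq2}s_i^{1-\eps}$.

Put $\beta=|\alpha|$, and for $q>0$,
$$\phi(q)=\Phi(\beta q),\qquad y(q)=\frac q{\phi(q)},\qquad
\gamma(q)=\phi(q)-q\phi'(q),\qquad \Lambda(q)=\int_0^q\frac{\gamma(u)}{\phi(u)}\,du .$$
These four functions are positive and increasing, and $y(q)\to\infty$ as
$q\to\infty$. We write $q(\cdot)$ for the inverse of $y(\cdot)$. When the letters
$y$ and $q$ appear together, they are related by $q=q(y)$. The letters $c$ and $C$
denote positive constants which may change from line to line.

\subsection{Poissonian construction along the tagged fragment}

We recall a standard description; see \cite{BeSS}, Chapter 3 of \cite{BeBook} and
Section 3 of \cite{BR}. Take a Poisson measure on $\R_+\times\s\times\N$ whose
atoms $(u,{\bf s},i)$ have intensity $s_i\,du\,\nu(d{\bf s})$, and mark each atom
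with independent copies $X^{(1)},X^{(2)},\ldots$ of $X$. Let $\eta$ be the
driftless subordinator which jumps by $-\beta\log s_i$ at time $u$. Its Laplace
exponent is $\phi$. We denote its L\'evy measure by $\Pi$ and put
$\bar\Pi(u)=\Pi((u,\infty))$. Under (\ref{A}), $\eta_1$ has some exponential
moments. Set
$$r_s=\int_0^s\e^{(\alpha/\beta)\eta_u}du,\qquad I_s=\int_0^s\e^{-\eta_u}du,\qquad
I=I_\infty,\qquad F(y)=\P(I>y).$$
We call $s$ the intrinsic time and $r_s$ the real time. The mass of the tagged
fragment is given by $\chi(r_s)=\e^{-\eta_s/\beta}$, with $\chi(t)=0$ for
$t\geq r_\infty$. For each atom $(u,{\bf s},i)$ and each $j\neq i$, a {\it piece}
with mass $m=s_j\e^{-\eta_{u-}/\beta}$ is detached at real time $r_u$. Its
descendants at time $t\geq r_u$ are $mX^{(j)}(m^\alpha(t-r_u))$.

The tagged fragment and the descendants of the pieces together form a version of
$X$. Conditionally on the whole fragmentation and its genealogy, a fragment with
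mass $m$ at time $t$ is the tagged one with probability $m$. Hence the mean of a
sum over the fragments at time $t$ is the mean of the tagged term divided by
$\chi(t)$. We refer to this as {\it size-biasing}.

\subsection{The tail of the exponential functional}

Under the condition $\limsup_{q\to\infty}q\phi'(q)/\phi(q)<1$, the tail of $I$ was
found by Haas \cite{HaExp} and by Minchev and Savov \cite{MS}. We do not impose
that condition, so we include a proof of what we need.

\begin{lemma}\label{L1} The following holds as $y\to\infty$.

\noindent{\rm (i)} $F(y\e^{u/q})/F(y)\to\e^{-u}$, locally uniformly in $u\in\R$.
Moreover $F(y\e^{u/q})\leq C\e^{-u}F(y)$ for all $u\in\R$ and all large $y$.

\noindent{\rm (ii)} $F(y)\sim c_\phi\,\gamma(q)^{-1/2}\e^{-\Lambda(q)}$, where
$$c_\phi=\frac1{\sqrt{2\pi}}\lim_{n\to\infty}\frac{n!\;\e^{\Lambda(n)}}{\phi(1)\cdots\phi(n)\,y(n)^{n+1/2}}\in(0,\infty).$$
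\end{lemma}

\proof The function $M(q)=\log\E(I^q)$ satisfies $M(q+1)-M(q)=\log y(q+1)$; see
\cite{BY}. Let $J_q$ have the law of $\log I$ under the probability with density
$\e^{-M(q)}I^q$, and let $B_q$ have density $y(q)\e^{-qu}\bar\Pi(u)$ on $\R_+$.
Comparing Laplace transforms, $J_q$ has the law of $J_{q+1}-B_{q+1}$, with
independent terms. Set
$$\sigma_q^2=\E(B_q)=(\log y)'(q),\qquad v(q)={\rm Var}(B_q)=-\frac d{dq}\sigma_q^2 .$$
Then $\sigma_q^2$ decreases and is at most $1/q$, while
$q^2\sigma_q^2=y(q)\gamma(q)$ increases to $\infty$. By convexity of $M$, for
$q\geq1$,
\begin{equation}\label{convex}
\log y(q)\leq M'(q)\leq\log y(q+1)\leq\log y(q)+\sigma_q^2 .
\end{equation}
Thus $\E\cosh(J_q-M'(q))\leq\exp(\sigma_q^2)\to1$. By iteration, $M'(q)-J_q$ has
the law of the sum of independent variables $\sum_{k\geq1}(B_{q+k}-\E B_{q+k})$.
(Representations of this kind appear in \cite{AJR}.)

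Since $\bar\Pi$ decreases, Chebyshev's covariance inequality for the gamma density
proportional to $u^2\e^{-qu}$ gives $\E(B_q^3)\leq3\E(B_q^2)/q$. Since its density
decreases, $B_q$ is the product of a uniform variable on $[0,1]$ and an independent
variable $T\geq0$. It follows that $\E(T^3)\leq4\E(T^2)/q$ and
$\E(T^2)/12\leq v(q)\leq\E(T^2)$. In particular
$$|v'(q)|\leq\E|B_q-\E B_q|^3\leq Cv(q)/q .$$
Therefore $\sum_{k\geq1}v(q+k)\sim\int_q^\infty v=\sigma_q^2$. As
$q\sigma_q\to\infty$, Lyapunov's theorem and (\ref{convex}) show that
$(J_q-\log y)/\sigma_q$ is asymptotically standard normal.

Next, $|\E\e^{i\lambda B_q}|\leq1-c\,\E(1\wedge\lambda^2T^2)$. Using
$1\wedge a^2\geq a^2-a^3$ with $a=(|\lambda|\wedge q)T/8$, we bound this by
$\exp(-c(|\lambda|\wedge q)^2v(q))$. So for large $q$,
$$|\E\e^{i\lambda J_q}|\leq\exp\Big(-c\int_q^\infty(|\lambda|\wedge u)^2v(u)\,du\Big).$$
For $|\lambda|\leq q$ the integral is $\lambda^2\sigma_q^2$. For $|\lambda|>q$ it
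is
$$q^2\sigma_q^2+2\int_q^{|\lambda|}u\sigma_u^2\,du\ \geq\ q^2\sigma_q^2\big(1+2\log(|\lambda|/q)\big).$$
By Fourier inversion, $J_q$ has a density $f_q$, and
$\sigma_qf_q(\log y+\sigma_q\,\cdot)$ converges uniformly to the standard normal
density. Now
$$F(y\e^{u/q})=\frac{\e^{M(q)}}{q\,y^q}\int_u^\infty\e^{-w}f_q(\log y+w/q)\,dw .$$
This gives (i), and also $F(y)\sim\e^{M(q)}y^{-q}(2\pi y\gamma(q))^{-1/2}$.

For (ii), it remains to see that $D(q)=M(q)-(q+\frac12)\log y(q)+\Lambda(q)$
converges. Its derivative is $M'(q)-\log y(q)-\sigma_q^2/2$, which tends to $0$ by
(\ref{convex}). Further, $D(q+1)-D(q)$ is the error of the trapezoidal rule for the
concave function $\log y$ on $[q,q+1]$. Its modulus is at most
$\sigma_q^2-\sigma_{q+1}^2$, which is summable over the integers. \QED

Note that $\E(I^n)\leq n!/\phi(1)^n$. So under (\ref{B}) we have, for large $y$,
\begin{equation}\label{poly}
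q\leq y^C\qquad\hbox{and}\qquad\exp(-y^C)\leq F(y)\leq\e^{-cy}.
\end{equation}
By Lemma \ref{L1}(i), it follows that
\begin{equation}\label{shift}
F(y\pm\delta)\sim F(y)\quad\hbox{whenever $\delta$ tends to $0$ faster than every power of }1/y .
\end{equation}

\section{The case of a positive index}

In this section $\alpha>0$ and (\ref{A}) is in force. We first state the Poisson
approximation. We prove it after some estimates on the tagged fragment and a lemma
on exchangeable tiltings, and finally we derive the Gumbel limit.

\subsection{Poisson approximation and probability of presence}

For $0<x\leq1$, introduce
$$N(t,x)={\rm Card}\{i:X_i(t)\geq x\},\qquad V(t,x)=\E N(t,x),\qquad U(t,x)=\P(X_1(t)\geq x).$$
Typical masses at time $t$ have order $t^{-1/\alpha}$, so abnormally large masses
are those with $tx^\alpha\to\infty$.

\begin{theorem}\label{T1} Let $t$ and $x\in(0,1)$ vary in such a way that
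$tx^\alpha\to\infty$.

\noindent{\rm (i)} If $V(t,x)\to\infty$, then $N(t,x)/V(t,x)\to1$ in $L^1(\P)$.

\noindent{\rm (ii)} Suppose that $V(t,x)$ stays bounded. Fix $d\geq1$, let
$x=x_1\leq\cdots\leq x_d\leq1$ vary arbitrarily, and put $x_{d+1}=\infty$. Let $N_i$
be the number of fragments at time $t$ with mass in $[x_i,x_{i+1})$. Then the total
variation distance between $(N_1,\ldots,N_d)$ and a vector of independent Poisson
variables with the same means tends to $0$.

\noindent{\rm (iii)} If $V(t,x)\to0$, then $U(t,x)\sim\P(N(t,x)=1)\sim V(t,x)$.

\noindent Furthermore,
\begin{equation}\label{unif}
\lim_{t\to\infty}\ \sup_{0<x<1}\left|\frac{U(t,x)}{1-\e^{-V(t,x)}}-1\right|=0 .
\end{equation}
\end{theorem}

Parts (i) and (iii) are the counterparts for $\alpha>0$ of Corollary 2 and Theorem
4(ii) in \cite{BR}. No arithmetic condition on $\nu$ is needed here.

\subsection{Passage times of the tagged fragment}

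Define
$$\tau_z=\inf\{s\geq0:\eta_s>z\},\qquad G_z=z-\eta_{\tau_z-},\qquad
p(z,y)=\P(\e^{-z}r_{\tau_z}>y).$$
For $z<0$ we have $\tau_z=0$ and $p(z,y)=0$. We shall always use the variables
$$\ell=-\alpha\log x,\qquad y=tx^\alpha=t\e^{-\ell},$$
so that $\P(\chi(t)\geq x)=p(\ell,y)$.

\begin{lemma}\label{L2} Let $z,y,w\geq0$.

\noindent{\rm (i)} $p(z,y)=\P(I_{\tau_z}>y\e^{G_z})\leq F(y)$, and
$p(z,y+w)\leq p(z,y)F(w)$.

\noindent{\rm (ii)} There is a constant $b>0$ such that
$p(z',\e^by+w)\leq2p(z,y)F(w)$ for all $z'\leq z$.

\noindent{\rm (iii)} For $a>0$, the probability that $\eta$ has a jump larger than
$a$ at some time $s<\tau_z$ with $\e^{-z}r_s>y$ is at most $p(z,\e^ay)$.
\end{lemma}

\proof A driftless subordinator passes above a given positive level by a jump
(\cite{BeLevy}, Section III.2). By the compensation formula, for every functional
$H\geq0$,
$$\E H(\eta_u,u<\tau_z)=\int_0^\infty\E\big(H(\eta_u,u<s)\,\bar\Pi(z-\eta_s);\ \eta_s\leq z\big)\,ds .$$
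So a rearrangement of the jumps which preserves the law of $\eta$ on $[0,s]$ for
every $s$ also preserves the law of the path before $\tau_z$.

Time reversal is such a rearrangement, and it turns $\e^{-z}r_{\tau_z}$ into
$\e^{-G_z}I_{\tau_z}$. This is the first claim in (i). The second follows from the
first and the Markov property at real time $y\e^z$.

Another such rearrangement exchanges the portions of the path before and after the
last jump larger than $a$. Indeed, it maps the decomposition at the last such jump
to the decomposition at the first one. It lifts the initial portion by more than
$a$, and (iii) follows.

For (ii), note that $(G_z)_{z\geq0}$ is tight because $\E\eta_1<\infty$. Choose $b$
such that $\P(G_z<b)\geq1/2$ for all $z$. With probability at least $1/2$, $\eta$
visits $[z-z'-b,z-z']$, and is then at a distance $z''\in[z',z'+b]$ from $z$. Since
$p(z'',y)\geq p(z',\e^by)$, the Markov property gives $p(z',\e^by)\leq2p(z,y)$. We
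conclude by (i). \QED

By size-biasing and Lemma \ref{L2}(i), if a fragment with mass $m$ evolves for a
time at least $wx^{-\alpha}$, then its mean number of descendants with mass at
least $x$ is at most
\begin{equation}\label{mean}
(m/x)\,F(w).
\end{equation}

We next show that the bound $p(z,y)\leq F(y)$ is sharp on the logarithmic scale.
We call $\nu$ {\it geometric} if $\Pi$ is carried by a discrete subgroup of $\R$,
and we call the smallest such subgroup the lattice.

\begin{lemma}\label{L3} Let $y\to\infty$ and $z/\log y\to\infty$, with $z$ in the
lattice if $\nu$ is geometric. Then $p(z,y)\geq F(y)^{1+o(1)}$.
\end{lemma}

\proof Let $w\in[0,1]$, put $y'=y\e^w$, and let $S$ be the time at which $I_s$
reaches $y'$. Given $S<\infty$, we have $I-y'=\e^{-\eta_S}I'$, with $I'$ an
independent copy of $I$. By Lemma \ref{L1}(i), $\phi(q(y'))(I-y')$ is then
asymptotically exponential. As $\phi(q(y'))\e^{-z/2}\to0$ by (\ref{poly}), we get
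$\P(\eta_S\leq z/2\mid S<\infty)\to1$. Lemma \ref{L2}(i) and the Markov property at
$S$ yield eventually
\begin{equation}\label{low}
p(z,y)\geq\tfrac12F(y\e^w)\inf_{v\geq z/2}\P(G_v\leq w).
\end{equation}
In the geometric case the infimum may be restricted to the lattice. We then take
$w=0$ and conclude by the renewal theorem.

In the non-geometric case, fix $\eps\in(0,1/2)$ and write $\gamma,\phi$ for
$\gamma(q),\phi(q)$. Take $w=\eps\gamma/\phi=\eps q\sigma_q^2$, so that
$qw=\eps y\gamma\to\infty$. Since $u^2\sigma_u^2$ increases, we have
$\log y(2q)-\log y(q)\geq q\sigma_q^2/2\geq w$. Thus $q(y')\leq2q$, and Lemma
\ref{L1}(i) at the point $y'$ gives
$$F(y\e^w)\geq c\,\e^{-2\eps y\gamma}F(y).$$

If $\gamma>\phi/4$, then $w>\eps/4$, and the infimum in (\ref{low}) is at least some
$c_\eps>0$ by the renewal theorem. Suppose now that $\gamma\leq\phi/4$. As
$\gamma=\int(1-\e^{-qu}-qu\e^{-qu})\Pi(du)$ and $qw\to\infty$, we have
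$\bar\Pi(w)\leq2\gamma$. Put $d_w=\int_{(0,w]}u\,\Pi(du)$. Then
$\phi\leq qd_w+\bar\Pi(w)$, whence $d_w\geq1/(2y)$. Let $T$ be the passage time
above $\eps$ for the sum of the jumps of size at most $w$. Wald's identity gives
$\E T\leq(\eps+w)/d_w\leq4\eps y$. The event $G_v\leq w$ occurs if $\eta$ enters
$[v-\eps,v]$ and then passes above $v$ before its next jump larger than $w$. By
Jensen's inequality,
$$\P(G_v\leq w)\geq c_\eps\,\E\,\e^{-\bar\Pi(w)T}\geq c_\eps\,\e^{-8\eps y\gamma}.$$

In both cases $p(z,y)\geq c_\eps\e^{-10\eps y\gamma}F(y)$. Finally, since
$\sigma_u^2$ decreases,
$$y\gamma=q^2\sigma_q^2\leq2\int_0^qu\sigma_u^2\,du=2\Lambda(q)\leq-2\log F(y)+C,$$
by Lemma \ref{L1}(ii). As $\eps$ is arbitrary, the proof is complete. \QED

\subsection{Exchangeable tiltings with small entropy}

The first part of the next lemma is an argument of Csisz\'ar \cite{Cs}. The second
uses a greedy covering, as in proofs of the Shannon--McMillan--Breiman theorem
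\cite{OW}. It controls all scales at once, which a union bound would not do.

\begin{lemma}\label{L4} Let $n$ be even and let $\omega_1,\ldots,\omega_n$ be i.i.d.
under $\P$. Let $\tilde\P$ have a density with respect to $\P$ which is a symmetric
function of these variables and is bounded by $\e^{\eps n}$.

\noindent{\rm (i)} For $k\leq n$, the laws of $(\omega_1,\ldots,\omega_k)$ under
$\P$ and $\tilde\P$ are within total variation distance $\sqrt{k\eps}$.

\noindent{\rm (ii)} Let $\lambda>0$, let $\mathcal B_j$ be an event determined by
$(\omega_1,\ldots,\omega_j)$ for each $j\leq n/2$, and set
$a=\sum_j\e^{\lambda j}\P(\mathcal B_j)$. Then
$$\tilde\P\Big(\bigcup_{j\leq n/2}\mathcal B_j\Big)\leq\frac{2(\eps+a)}\lambda .$$
\end{lemma}

\proof Relative entropy with respect to a product measure is superadditive. So the
relative entropy of the first $k$ variables is at most
$\eps n/\lfloor n/k\rfloor\leq2k\eps$, and (i) follows from Pinsker's inequality.

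For (ii), call an interval $\{i+1,\ldots,i+j\}$ bad if
$(\omega_{i+1},\ldots,\omega_{i+j})$ fulfils the condition that defines
$\mathcal B_j$. Let $T$ be the largest total length of a family of disjoint bad
intervals. Summing over all families of disjoint intervals and using independence,
we get $\E\,\e^{\lambda T}\leq(1+a)^n$. By Jensen's inequality,
$\lambda\tilde\E T\leq(\eps+a)n$.

Now choose a bad interval with the leftmost possible starting point, then one with
the leftmost starting point not yet covered, and so on. These intervals are
disjoint and cover all starting points of bad intervals. So there are at most $T$
such points. By exchangeability, each of $1,\ldots,n/2$ is such a point with
$\tilde\P$-probability $\tilde\P(\bigcup\mathcal B_j)$. \QED

\subsection{Proof of Theorem \ref{T1}}

We argue along a sequence with $y\to\infty$, and may pass to subsequences. In the
geometric case we increase $x$ and the $x_i$ to the nearest masses $m$ such that
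$\alpha\log m$ is in the lattice; this changes none of the counts. Write
$V=V(t,x)$, $\bar V=V\vee1$, $p=p(\ell,y)$ and $\bN=(N_1,\ldots,N_d)$. Let $\bN^!$ be
the same vector of counts with the tagged fragment left out. Fix $i\leq d$ and put
$$W=\chi(t)^{-1}\ind_{\{x_i\leq\chi(t)<x_{i+1}\}},\qquad\hbox{so that }\E W=\E N_i .$$
We shall prove that, whatever the behaviour of $V$,
\begin{equation}\label{key}
\E\big(Wg(\bN^!/\bar V)\big)=\E(W)\,\E g(\bN/\bar V)+o(V),
\end{equation}
uniformly over the $1$-Lipschitz functions $g:\R^d\to[-1,1]$.

The {\it contribution} of a family of pieces will mean the number of their
descendants at time $t$ with mass at least $x$. We set
$\Q=\P(\,\cdot\mid\chi(t)\geq x)$. This conditioning involves only $\eta$, so the
marks are still independent copies of $X$ under $\Q$.

\step{Step 1: pieces detached late.} Let $\kappa=\e^{(b+2)/\alpha}$ and
$a=\alpha\log(1+1/\kappa)$. Choose $\delta\in(0,1/2)$ with $\e^a(1-\delta)>1$, and put
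$\rho=\tau_{\ell-\sqrt y}$. The following events have $\Q$-probability tending to
$1$:

(a) $\chi(t/2)<\kappa x$;

(b) $x^\alpha r_\rho\leq(\e^b+1)\,y\,\e^{-\sqrt y}$;

(c) $\eta$ has no jump larger than $a$ at a real time in $((1-\delta)t,t]$.

\noindent Indeed, the $\P$-probabilities that (a) and (b) fail are
$p(\ell-b-2,\e^{b+2}y/2)$ and $p(\ell-\sqrt y,(\e^b+1)y)$. Both are at most $2pF(y)$
by Lemma \ref{L2}(ii). By parts (iii) and (i) of that lemma, the $\P$-probability
that $\chi(t)\geq x$ and (c) fails is at most $p(\ell,\e^a(1-\delta)y)\leq pF(cy)$.

From (a) and size-biasing we obtain, for large $y$,
\begin{equation}\label{Vp}
p/(2\kappa x)\leq V\leq p/x .
\end{equation}

Suppose that (a), (b) and (c) hold. No piece with mass at least $x$ is detached
during $((1-\delta)t,t]$, since by (a) this would make $\eta$ jump by more than $a$.
The pieces detached after intrinsic time $\rho$ have total mass at most
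$x\e^{\sqrt y/\alpha}$. By (\ref{mean}), their mean contribution given the unmarked
Poisson measure is at most $\e^{\sqrt y/\alpha}F(\delta y)$, which tends to $0$.
Hence
\begin{equation}\label{late}
\Q(\hbox{the pieces detached after intrinsic time $\rho$ contribute }0)\to1 .
\end{equation}
Likewise, by (b) and (\ref{shift}), the conditional mean contribution of the pieces
detached at intrinsic times in $(s,\rho]$ is at most
\begin{equation}\label{middle}
C\e^{-\eta_s/\alpha}F(y)/x .
\end{equation}

If $F(y)/x\to0$, we take $s=0$ and get $\Q(\bN^!=0)\to1$. Also $V\to0$, so
$\P(\bN=0)\to1$, and (\ref{key}) follows from (\ref{Vp}). We may therefore assume
from now on that $F(y)\geq cx$. Then $y=O(\ell)$ by (\ref{poly}), and Lemma
\ref{L3} and (\ref{Vp}) give
\begin{equation}\label{sub}
F(y)\leq\e^{o(\ell)}p,\qquad F(y)/x\leq\e^{o(\ell)}V .
\end{equation}

\step{Step 2: small shifts of time.} By (\ref{A}), there is $L\geq1$ such that
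$\P(\eta_k>Lk)\leq\e^{-k}$ for all $k$. Let $k\leq\ell/(2L)$. If $\eta_k>Lk$, the
real time elapsed at $\tau_{Lk}$ is at most $\ell\e^{\ell/2}$. The Markov property
and (\ref{shift}) give
\begin{equation}\label{fast}
\P(\chi(t)\geq x,\ \eta_k>Lk)\leq\e^{-k}F(y-\ell\e^{-\ell/2})\leq C\e^{-k}F(y).
\end{equation}
We claim that for some $c_1\in(0,1)$, all $x'\in[x,1]$ and all $\theta\geq1$,
\begin{equation}\label{anti}
\P\big(\chi(t)\geq x'>\chi(t+\theta)\big)\leq C\theta\,\e^{-c_1\ell}F(y).
\end{equation}

We prove this by moving one jump, a device used for exponential functionals in
\cite{BLM}. Take $k=2\lfloor\ell/(4L)\rfloor$. By (\ref{fast}) we may restrict to
$\eta_k\leq Lk$, and then $r_k\leq\ell\e^{\ell/2}<t$. Let $R$ be the real time that
$\chi$ spends in $[x',1]$ after $r_k$; it is a function of $(\eta_s)_{s\geq k}$. The
event in (\ref{anti}) requires that
$$R>t-\ell\e^{\ell/2}\qquad\hbox{and}\qquad r_k\in(t-R,\,t-R+\theta].$$
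Given $(\eta_s)_{s\leq k}$, the first condition has probability at most $CF(y)$.

Fix $a_0>0$ with $\bar\Pi(a_0)>0$. Consider the first interval $(j-1,j]$ with
$k/2<j\leq k$ that contains exactly one jump larger than $a_0$. It exists except
with probability $\e^{-ck}$. Given everything else, the time of this jump is uniform
on $(j-1,j]$. This time does not affect $R$, $\eta_k$ or $\eta_{k/2}$, whereas $r_k$
decreases with it at a rate at least $(\e^{a_0}-1)\e^{\eta_{k/2}}$. So the second
condition has conditional probability at most $C\theta\e^{-\eta_{k/2}}$. Since
$\E\,\e^{-\eta_{k/2}}=\e^{-k\phi(1)/2}$, we obtain (\ref{anti}).

\step{Step 3: an exchangeable tilting.} Let $n=2\lfloor c_1\ell/(8L)\rfloor$ and
$\theta=n\e^{Ln}$, so that $\theta\leq\e^{c_1\ell/2}$ eventually. We discount the
real time spent before intrinsic time $n$ by setting
$$\chi^*=\chi(t+r_n),\qquad
W^*=(\chi^*)^{-1}\ind_{\{x_i\leq\chi^*<x_{i+1},\ \eta_n\leq Ln\}} .$$
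Both $W$ and $W^*$ are at most $x^{-1}\ind_{\{\chi(t)\geq x\}}$. By (\ref{sub}),
(\ref{fast}) and (\ref{anti}), with $\Q$-probability tending to $1$ we have
$\eta_n\leq Ln$, hence $r_n\leq\theta$, and no $x_j$ lies in
$(\chi(t+\theta),\chi(t)]$. On (a), the intrinsic time elapsed between $t$ and
$t+\theta$ is at most $\theta(\kappa x)^\alpha\to0$. By the Markov property at $t$,
$\chi(t+\theta)/\chi(t)\to1$ in $\Q$-probability. Therefore
\begin{equation}\label{WW}
\E|W-W^*|=o(p/x)=o(V).
\end{equation}

If $\E W=o(V)$, then (\ref{key}) is trivial. So assume that $\E W\geq cV$, and let
$\tilde\P$ have density $W^*/\E W^*$ with respect to $\P$. Then $\tilde\P\leq C\Q$.

Let $\omega_j$ be the restriction of the marked Poisson measure to the intrinsic
times $(j-1,j]$, shifted back to $(0,1]$. These variables are i.i.d. under $\P$. The
weight $W^*$ depends on $\omega_1,\ldots,\omega_n$ only through $\eta_n$, which is a
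symmetric function of them. Moreover
$\E(W^*\mid\omega_1,\ldots,\omega_n)\leq F(y)/x$ by Lemma \ref{L2}(i). In view of
(\ref{sub}), Lemma \ref{L4} applies to the law of $(\omega_1,\ldots,\omega_n)$ under
$\tilde\P$, with $\eps=o(1)$.

\step{Step 4: only the first pieces matter.} Let $N^{(j)}$ be the number of
fragments counted in $N(t,x)$ which descend from the fragment that is tagged at
real time $r_j$, with $N^{(j)}=0$ if $r_j>t$. By the Markov property and
size-biasing,
$$\E\big(\e^{\eta_j/\alpha}N^{(j)}\big)=\E\big(\chi(t)^{-1};\ \chi(t)\geq x,\ r_j\leq t\big)\leq V .$$
Also $\P(\eta_j\leq j\phi(1)/2)\leq\e^{-j\phi(1)/2}$. So for some fixed $\lambda>0$
and all $j\geq1$,
\begin{equation}\label{geo}
\P\big(N^{(j-1)}>V\e^{-\lambda j}\big)\leq C\e^{-2\lambda j}.
\end{equation}

Fix $k$, and let $\bN_{\leq k}$ be the part of $\bN^!$ which comes from the pieces
detached up to intrinsic time $k$. It is a function of $\omega_1,\ldots,\omega_k$.
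Write $|\cdot|$ for the $\ell^1$ norm. On $\{r_k\leq t\}$ we have
$|\bN-\bN_{\leq k}|=N^{(k)}$. Since $t\to\infty$,
\begin{equation}\label{underP}
\P\big(|\bN-\bN_{\leq k}|>V\e^{-\lambda k}\big)\leq C\e^{-\lambda k}+o(1).
\end{equation}

For $j>k$, let $\mathcal B_j$ be the event that the pieces detached at intrinsic
times in $(j-1,j]$ contribute more than $V\e^{-\lambda j}$. For $j\leq k$, let
$\mathcal B_j=\emptyset$. This event is determined by $\omega_1,\ldots,\omega_j$, and
its $\P$-probability is bounded by (\ref{geo}). Lemma \ref{L4}(ii) gives
$$\tilde\P\Big(\bigcup_{j\leq n/2}\mathcal B_j\Big)\leq C\e^{-\lambda k}+o(1).$$
Next, $\tilde\P(\eta_{n/2}\leq n\phi(1)/4)\leq\e^{o(n)-n\phi(1)/4}\to0$. By
(\ref{late}), (\ref{middle}) and (\ref{sub}), the contribution of the pieces detached
after intrinsic time $n/2$ is thus $o(V)$ in $\tilde\P$-probability. Altogether,
\begin{equation}\label{underPt}
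\tilde\P\big(|\bN^!-\bN_{\leq k}|>CV\e^{-\lambda k}\big)\leq C\e^{-\lambda k}+o(1).
\end{equation}

By Lemma \ref{L4}(i), the laws of $\bN_{\leq k}$ under $\P$ and $\tilde\P$ are within
distance $o(1)$. Together with (\ref{underP}) and (\ref{underPt}), this yields
$$\big|\tilde\E g(\bN^!/\bar V)-\E g(\bN/\bar V)\big|\leq C\e^{-\lambda k}+o(1).$$
As $k$ is arbitrary, (\ref{key}) follows from (\ref{WW}).

\step{Step 5: conclusion.} Suppose that $V\to\infty$. Take $d=1$, and let $g(u)$ be
$u-1$ truncated at $\pm1$. By size-biasing, the left side of (\ref{key}) is
$\E(N_1g((N_1-1)/V))$. Hence $\E\big((N_1/V-1)g(N_1/V)\big)\to0$. The integrand is
$|N_1/V-1|\wedge|N_1/V-1|^2$, so (i) holds.

Suppose that $V$ is bounded, and let ${\bf e}_i$ be the $i$-th unit vector. Then
(\ref{key}) gives an approximate form of Chen's identity \cite{Ch}: for every
${\bf k}\in\mathbb Z_+^d$,
$$(k_i+1)\,\P(\bN={\bf k}+{\bf e}_i)=\E(W;\,\bN^!={\bf k})=\E(N_i)\,\P(\bN={\bf k})+o(V).$$
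The case $d=1$, ${\bf k}=0$ gives (iii). By induction,
$$\P(\bN={\bf k})=\P(\bN=0)\prod_i\frac{(\E N_i)^{k_i}}{k_i!}+o(1).$$
The vectors $\bN$ are tight, so summing over ${\bf k}$ gives $\P(\bN=0)\,\e^V\to1$.
This proves (ii).

Parts (i)--(iii) show that the ratio in (\ref{unif}) tends to $1$ along any sequence
with $y\to\infty$. If instead $t\to\infty$ and $y$ stays bounded, choose $x'>x$, on
the lattice in the geometric case, such that $y'=tx'^\alpha$ tends to $\infty$ so
slowly that $F(y')\geq1/\log t$. By Lemma \ref{L3} and (\ref{Vp}),
$V(t,x)\geq V(t,x')\to\infty$. By (i), $U(t,x)\geq U(t,x')\to1$. This completes the
proof. \QED

\subsection{The Gumbel limit}

To evaluate $V$, we add Cram\'er's condition
\begin{equation}\label{C}
\liminf_{\lambda\to\infty}\int_\s\sum_is_i\big(1-\cos(\lambda\log s_i)\big)\,\nu(d{\bf s})>0 .
\end{equation}
It holds when $\Pi$ has a non-zero absolutely continuous part. It also holds when
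$\nu(1-s_1>u)$ varies regularly at $0$ with a negative index. Put
$\mu=\phi'(0)$, and let $q_t$ be the unique solution of
\begin{equation}\label{qt}
\Lambda(q)+\frac12\log\gamma(q)+\Big(1+\frac1\alpha\Big)\log y(q)=\frac{\log t}\alpha+\log\frac{c_\phi}\mu .
\end{equation}

\begin{theorem}\label{T2} Assume {\rm(\ref{A})} and {\rm(\ref{C})}.

\noindent{\rm (i)} If $y=tx^\alpha\to\infty$ and $\log y=o(\log t)$, then
$$V(t,x)\ \sim\ \frac{F(y)}{\mu xy}\ \sim\ \frac{c_\phi\,\e^{-\Lambda(q)}}{\mu xy\sqrt{\gamma(q)}} .$$

\noindent{\rm (ii)} As $t\to\infty$, the point process with atoms
$t\phi(q_t)X_i(t)^\alpha-q_t$, $i\geq1$, converges in law, for the vague topology on
$(-\infty,\infty]$, to a Poisson process with intensity $\e^{-u}du$. In particular,
$$\lim_{t\to\infty}\P\big(t\phi(q_t)X_1(t)^\alpha-q_t\leq u\big)=\exp(-\e^{-u}),\qquad u\in\R .$$
\end{theorem}

\proofof{(i)} Let $G$ be independent of $\eta$, with density $\bar\Pi/\mu$. We first
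check that
\begin{equation}\label{ren}
\sup_u|\P(G_z\leq u)-\P(G\leq u)|\leq C\e^{-cz}.
\end{equation}
We use a theorem of Stone \cite{St}. If a law on $\R_+$ with mean $\mu$ has an
exponential moment, and its characteristic function $f$ satisfies
$\limsup_{\lambda\to\infty}|f(\lambda)|<1$, then its renewal function is
$z/\mu+{\rm const}+O(\e^{-cz})$. By (\ref{A}) and (\ref{C}), this applies to the law
of $\eta$ at an independent standard exponential time. The renewal measure of that
law is the potential measure $\mathcal U$ of $\eta$. Now
$$\P(G_z\leq u)=\int\mathcal U\big((z-w,z]\cap[z-u,z]\big)\,\Pi(dw),\qquad
\P(G\leq u)=\int\frac{w\wedge u}\mu\,\Pi(dw).$$
Let $w_0=\e^{-c'z}$ with $c'$ small. We have $\bar\Pi(w_0)\leq C/w_0$, and $\bar\Pi$
decays exponentially at infinity. So the parts of these two integrals over $w>w_0$
differ by $O(\e^{-cz})$, uniformly in $u\leq\infty$. The rest of the second integral
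is $O(w_0\phi(1/w_0))=O(\e^{-cz})$ by (\ref{B}). Both integrals equal $1$ for
$u=\infty$, so the rest of the first is also $O(\e^{-cz})$. This proves (\ref{ren}).

Put $H(y)=\P(I>y\e^G)$. With $B_q$ as in the proof of Lemma \ref{L1},
$$H(y)=\frac1{\mu y}\,\E\big(\e^{qB_q}F(y\e^{B_q})\big)\sim\frac{F(y)}{\mu y},$$
by Lemma \ref{L1}(i) and because $\E(qB_q)\leq1$.

Our hypothesis means that $\ell/\log y\to\infty$. Let $I^-=I_{\tau_{\ell/2}}$ and
$\delta=\e^{-\ell/4}$. We have $I^-\leq I_{\tau_\ell}\leq I\leq I^-+\delta$, except on
an event with probability at most $F(\e^{\ell/4})$, which is $o(H(y))$ by
(\ref{poly}). The overshoots of $\eta$ have uniformly exponential tails. So the
Markov property at the time when $I_s$ reaches a level $y'$ gives
$$\P(I^->y',\ \eta_{\tau_{\ell/2}}>3\ell/4)\leq C\e^{-c\ell}F(y').$$
On $\{\eta_{\tau_{\ell/2}}\leq3\ell/4\}$ we apply the Markov property at
$\tau_{\ell/2}$ and (\ref{ren}). We obtain
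$$\big|\P(I^->y'\e^{G_\ell})-\P(I^->y'\e^G)\big|\leq C\e^{-c\ell}F(y'),$$
which is $o(H(y))$ for $y'=y$ and $y'=y-\delta$. By Lemma \ref{L2}(i),
$$H(y+\delta)-o(H(y))\leq p(\ell,y)\leq H(y-\delta)+o(H(y)).$$
Thus $p(\ell,y)\sim F(y)/(\mu y)$, by (\ref{shift}).

Applying this with $x\e^\eps$ in place of $x$, we see that
$\P(\chi(t)\geq x\e^\eps)=o(p(\ell,y))$ for every fixed $\eps>0$. Hence
$V(t,x)\sim p(\ell,y)/x$. \QED

\proofof{(ii)} Let $y_t=y(q_t)$. By Lemma \ref{L1}(ii), equation (\ref{qt}) gives
$F(y_t)\sim\mu y_t(y_t/t)^{1/\alpha}$. So $y_t\to\infty$, and $y_t=O(\log t)$ by
(\ref{poly}). The atoms in $[u,\infty)$ correspond to the masses at least $x$, where
$tx^\alpha=y_t(1+u/q_t)$. By (i) and Lemma \ref{L1}(i), $V(t,x)\to\e^{-u}$. Theorem
\ref{T1}(ii) now gives the convergence of the joint law of the counts in disjoint
intervals. \QED

\noindent{\bf Remarks.} (1) For uniform binary splitting at rate $1$ with $\alpha=1$,
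we have $\phi(q)=q/(q+2)$, $c_\phi=2\e^{-2}$ and $q_t=\log t-2+o(1)$. We recover the
Gumbel limit of $tX_1(t)-\log t$ for the maximal spacing. If $\Phi$ varies regularly
with index $\vartheta\in(0,1)$, then $q_t\sim\log t/(\alpha(1-\vartheta))$. The
equivalent $X_1(t)^\alpha\sim y_t/t$ then agrees with \cite{DJPP}, and Theorem
\ref{T2} describes the relative error, which has order $1/\log t$. The equivalent in
\cite{DJPP} holds almost surely and without (\ref{A}), so it is not contained in our
results.

\smallskip
\noindent(2) In \cite{BR} it suffices that $\nu$ be non-geometric. This cannot
replace (\ref{C}) in Theorem \ref{T2}. Take for $\nu$ the Dirac mass at
$(2/3,1/3,0,\ldots)$, so that $q_t\sim\alpha^{-1}\log t$. Let $D$ run through the
denominators of the convergents of $\log2/\log3$. For $0<j<D$, the distance from
$j\log2/\log3$ to the integers is at least $1/(2D)$. Put $t=(3/2)^{\alpha D}$. Every
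possible mass larger than $t^{-1/\alpha}$ has the form $2^j3^{-n}$ with
$0\leq j\leq n<D$. The logarithms of these masses are therefore at least $1/(2D)$
apart, which is of order $1/q_t$. But the conclusion of Theorem \ref{T2}(ii) would
imply that $X_1(t)>t^{-1/\alpha}$ with high probability, and that $q_t\log X_1(t)$,
suitably centred, has a continuous limit law. This is impossible. Theorem \ref{T1}
does apply to this example.

\section{The case of a negative index}

Now $\alpha=-\beta<0$, and the tagged fragment vanishes at time $r_\infty=I$. The
extinction time $\zeta=\inf\{t:X_1(t)=0\}$ has finite moments of all orders
(\cite{HaLoss}, Proposition 14). For large $t$, put
$$q=q(t),\qquad h=h(t)=\phi(q)=q/t .$$

\begin{theorem}\label{T3} Assume that $\alpha<0$ and that {\rm(\ref{B})} holds.

\noindent{\rm (i)} There is a constant $K\in(0,\infty)$ such that, as $t\to\infty$,
$$\P(\zeta>t)\ \sim\ K\,h^{1/\beta}\,\P(I>t)\ \sim\ Kc_\phi\,\phi(q)^{1/\beta}\gamma(q)^{-1/2}\,\e^{-\Lambda(q)} .$$

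\noindent{\rm (ii)} Conditionally on $\zeta>t$, the sequence $h^{1/\beta}X(t)$
converges in law in $\ell^1$ to a random sequence which is a.s. non-zero.
\end{theorem}

The comparison of $\zeta$ with $I$, and the order of magnitude in (i), are due to
Haas \cite{HaExt} under the condition $\limsup q\phi'(q)/\phi(q)<1$, which implies
(\ref{B}). The analogue of (ii) for the tagged fragment alone is due to Haas and
Rivero \cite{HR}. The additional point is that all the survivors at time $t$
descend from a single fragment alive at time $t-O(1/h)$.

\medskip
\proof For real $k\geq1$, set $t_k=t-k/h$. Let $Z_k$ be the number of fragments at
time $t_k$ which have descendants at time $t$. By Lemma \ref{L1}(i),
$F(t_k)\sim\e^kF(t)$ for fixed $k$, and
\begin{equation}\label{res}
F(t+u/h)\leq C(1+u/q)^{-q}F(t),\qquad u\geq0 .
\end{equation}

\step{Step 1: one family of survivors.} Fix $k$ and condition on $I>t_k$. By Lemma
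\ref{L1}(i) and (\ref{res}), $h(I-t_k)$ converges, with all its moments, to a
standard exponential variable. It is the product of $h\chi(t_k)^\beta$ and an
independent copy of $I$. So the $n$-th moment of $h\chi(t_k)^\beta$ tends to
$\phi(1)\cdots\phi(n)\leq n!\,\phi(1)^n$. By the method of moments,
$h\chi(t_k)^\beta$ converges in law to a variable $Y$. We have $Y>0$ a.s., because
its product with an independent copy of $I$ is exponential.

Let $g$ be bounded and continuous on $\ell^1$. Let $D_1,\ldots,D_{Z_k}$ be the ranked
sequences of descendants at time $t$ of the fragments counted by $Z_k$. Define finite
measures on $\ell^1$ by
$$\Gamma_{t,k}(g)=\frac{\E\sum_{i\leq Z_k}g(h^{1/\beta}D_i)}{h^{1/\beta}F(t)},\qquad
\Gamma_t(g)=\frac{\E\big(g(h^{1/\beta}X(t));\ \zeta>t\big)}{h^{1/\beta}F(t)} .$$
By size-biasing and self-similarity,
$$\Gamma_{t,k}(g)=\frac{F(t_k)}{F(t)}\,\E\big(\Psi(h\chi(t_k)^\beta)\mid I>t_k\big),$$
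where
$$\Psi(v)=v^{-1/\beta}\,\E\big(g(v^{1/\beta}X(k/v));\ \zeta>k/v\big).$$
The function $\Psi$ is bounded, since $\E(\zeta^{1/\beta})<\infty$. The coordinates
of $X$ are c\`adl\`ag and its total mass is monotone. So $X$ is a.s. continuous in
$\ell^1$ at every fixed time outside a countable set, to which we add the atoms of
$\zeta$. For all but countably many $k$, the variable $k/Y$ a.s. avoids this set, and
then $\Psi$ is a.s. continuous at $Y$. We only use such values of $k$. For them,
$\Gamma_{t,k}$ converges weakly to the finite measure $\Gamma_{\infty,k}$ given by
$\Gamma_{\infty,k}(g)=\e^k\,\E\Psi(Y)$. This measure does not charge the zero
sequence.

\step{Step 2: early pieces do not survive.} Let $\mathcal B_k$ be the event that some
piece detached up to real time $t_k$ has descendants at time $t$. We claim that
\begin{equation}\label{early}
\limsup_{t\to\infty}\ \P(I>t_1,\ \mathcal B_k)/F(t)\leq C/k .
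\end{equation}
By (\ref{poly}), there is $\delta\in(0,1)$ such that $F(2j^\delta)\geq c\,\e^{-j/2}$
for all $j\geq1$. For real $j\in[1,q]$, the Markov property at $t_j$ and (\ref{res})
give
$$\P\big(h\chi(t_j)^\beta>j^{1-\delta}\big)\,F(2j^\delta)\leq F(t+j/h)\leq C2^{-j}F(t).$$
Therefore
\begin{equation}\label{size}
\P\big(h\chi(t_j)^\beta>j^{1-\delta}\big)\leq C\e^{-cj}F(t).
\end{equation}

Let $j$ be an integer with $\lfloor k\rfloor\leq j<q$, and put $j'=(j+1)\wedge q$.
Since $t_q=0$, the intervals $(t_{j'},t_j]$ cover $(0,t_k]$. The pieces detached
during $(t_{j'},t_j]$ have total mass at most $\chi(t_{j'})$. Take
$a=\max(1/\beta,2/\delta)$. Given the unmarked Poisson measure, such a piece with mass
$m$ has descendants at time $t$ with probability at most
$\E(\zeta^a)(hm^\beta/j)^a$. Since $a\beta\geq1$, the sum over these pieces is at most
$C(h\chi(t_{j'})^\beta/j)^a$. Outside the event in (\ref{size}) for $j'$, this is at
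most $Cj^{-2}$. Hence
$$\P(I>t_1,\ \mathcal B_k)\leq C\sum_{j\geq\lfloor k\rfloor}\big(\e^{-cj}F(t)+j^{-2}F(t_1)\big),$$
which proves (\ref{early}).

\step{Step 3: conclusion.} We have $Z_k\leq Z_1$. Given the past, the fragment which
is tagged at time $t_1$ has descendants at time $t$ with probability at most
$\E(\zeta^{1/\beta})\,h^{1/\beta}\chi(t_1)$, independently of the pieces detached
earlier. Moreover, $Z_k\geq2$ implies $\mathcal B_k$. By size-biasing at time $t_1$,
$$\E(Z_k;\,Z_k\geq2)\leq\E(Z_1;\,Z_k\geq2)\leq Ch^{1/\beta}\,\P(I>t_1,\ \mathcal B_k).$$
The variables that define $\Gamma_t$ and $\Gamma_{t,k}$ agree on $\{Z_k\leq1\}$. So
(\ref{early}) gives
$$\limsup_{t\to\infty}|\Gamma_t(g)-\Gamma_{\infty,k}(g)|\leq C\|g\|_\infty/k .$$
It follows that the measures $\Gamma_{\infty,k}$ converge in total variation, as
$k\to\infty$, to a finite measure $\Gamma$ which does not charge the zero sequence.
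It also follows that $\Gamma_t\to\Gamma$ weakly.

Both assertions now hold with $K=\Gamma(1)$, provided that $K>0$. Let $S(t)$ be the
total mass at time $t$. By size-biasing, $\P(\zeta>t)=\E(1/S(t);\,I>t)$. Outside
$\mathcal B_k$ we have $S(t)\leq\chi(t_k)$. Thus for every $v>0$,
$$\P(\zeta>t)\geq(h/v)^{1/\beta}\Big(F(t)-\P(I>t_1,\ \mathcal B_k)-\P\big(h\chi(t_k)^\beta>v\big)\Big).$$
Choose first $k$ and then $v$ large. By (\ref{early}) and Step 1, the last factor is
eventually at least $F(t)/2$. Hence $K>0$. \QED

\end{document}
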